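\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dl}{\,\mathrm{d}\lambda}

\title{Sixteen vectors and spherical sets\\ avoiding orthogonal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\alpha(3)$ be the supremum of the normalised measures of subsets of the
unit sphere in $\R^3$ that contain no two orthogonal vectors. DeCorte and
Pikhurko proved that $\alpha(3)<0.313$, using harmonic analysis, an infinite
linear program and a computer verification. We give an elementary proof that
fits on a page. Take the thirteen rotation axes of a cube and one further
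orthogonal triple, suitably chosen. Any six of these sixteen directions include
an orthogonal pair, so $\alpha(3)\le 5/16=0.3125$ by averaging. Using two cubes
instead gives $\alpha(3)\le 4/13<0.3077$. In an independent second part, we give
a short proof, without spherical harmonics, of the other main result of DeCorte
and Pikhurko: in $\R^n$ with $n\ge3$, for every set of forbidden angles, some
spherical set avoiding them has maximum measure.
\end{abstract}

\setlength{\parindent}{0mm}
\setlength{\parskip}{2mm}

\section{Introduction}

In 1974, Witsenhausen \cite{Wit} asked how much of the unit sphere
$S^{n-1}\subset\R^n$ can be covered by a measurable set containing no orthogonal
pair. Write $\alpha(n)$ for the supremum of the proportion covered. Averaging
over the rotations of an orthonormal basis, he obtained $\alpha(n)\le1/n$.
Kalai's Double Cap Conjecture \cite[Conjecture~2.8]{Kal} states that two
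antipodal open caps of radius $\pi/4$ are optimal. For $n=3$ they cover the
proportion $1-1/\sqrt2=0.2928\ldots$

The bound $\alpha(3)\le1/3$ was first improved by DeCorte and Pikhurko
\cite{DP}, who showed that
\begin{equation}\label{eq:DP}
  \alpha(3)<0.313.
\end{equation}
They use Schoenberg's theorem to set up an infinite linear program, add
constraints from odd cycles, and verify a dual solution by means of an estimate
for Legendre polynomials and a computer calculation. Heavier computations
lowered the bound to $0.30153$ (DeCorte, Oliveira and Vallentin \cite{DOV}), to
about $0.2977$ (Bekker, Kuryatnikova, Oliveira and Vera \cite{BKOV}), and to
$0.2953$ (Czifra, D\'ucz, Matolcsi, Varga and Zs\'amboki \cite{CDMVZ}). The last
paper also reaches $32/107$ without harmonic analysis, by solving a linear
program whose variables are indexed by the independent sets of a $21$-point
configuration found by computer. In a recent preprint, Ibiapina, Gomes, Pio,
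Belo and Ferreira \cite{IGPBF} prove the Double Cap Conjecture for all $n\ge3$.
Their argument is a second variation analysis of optimal pairs of sets, and it
builds on compactness and density lemmas from \cite{DP}.

Our aim is a simple proof of \eqref{eq:DP}, and we do not compete with these
stronger bounds. We show that Witsenhausen's averaging argument is already
enough, once his three vectors are replaced by sixteen. This gives
$\alpha(3)\le5/16=0.3125$ (Theorem~\ref{thm:main}). Apart from linearity of
expectation, the proof needs only a few inner products and a count that can be
done mentally. A variant gives $\alpha(3)\le4/13$ (Theorem~\ref{thm:two}).

Thirteen of the sixteen vectors are well known. They point along the rotation
axes of a cube, and are the rays used by Yu and Oh \cite{YO} in their proof of
the Kochen--Specker theorem; see \cite{Noel} for their earlier use in circular
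colouring by DeVos, Ghebleh, Goddyn, Mohar and Naserasr. Their orthogonality
graph has fractional chromatic number $35/11$ \cite{RH}, so the best weighted
average over them gives $11/35=0.3142\ldots$, which just misses \eqref{eq:DP}.
Our observation is that five pairwise non-orthogonal axes must include all four
diagonals of the cube, and that the diagonals can be made to exclude a whole
additional orthogonal triple. That triple involves the golden ratio. Vectors of
the same shape occur, together with cube diagonals, in the computer-generated
configurations of \cite{CDMVZ}. We are not aware of an earlier appearance of the
sixteen-vector argument or of its variant.

The paper \cite{DP} has a second main result, which concerns arbitrary forbidden
angles. Let $\lambda$ be the uniform probability measure on $S^{n-1}$. Given
$X\subset[-1,1]$, call $I\subset S^{n-1}$ \emph{$X$-avoiding} if no inner product
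$\langle\xi,\eta\rangle$ with $\xi,\eta\in I$ lies in $X$, and put
\[
  \alpha_X(n)=\sup\{\lambda(I): I\text{ is measurable and $X$-avoiding}\},
\]
so that $\alpha(n)=\alpha_{\{0\}}(n)$. The result is that this supremum is
attained for every $X$ when $n\ge3$. We reprove it as Theorem~\ref{thm:max}.
Here we keep the strategy of \cite{DP}, which is to take the support of a weak
limit and remove a null set; Bukh \cite{Bukh} had used weak limits in a similar
way in Euclidean space. Both technical steps become shorter. The spectral
analysis of the adjacency operator is replaced by the fact that two steps of the
corresponding random walk have a density. The estimates for intersections of
caps are replaced by a union bound over small rotations, an idea that we take
from the zero-measure removal lemma of Castro-Silva \cite{CS}.

Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:comb} contains
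the whole proof of \eqref{eq:DP}. The bound $4/13$ is derived in
Section~\ref{sec:two}. Sections~\ref{sec:adj} and~\ref{sec:max}, which can be
read independently of the upper bounds, deal with the existence of maximisers.

\section{Preliminaries}\label{sec:prelim}

A set of non-zero vectors in $\R^3$ is \emph{independent} if no two of them are
orthogonal. A \emph{frame} is a set of three mutually orthogonal non-zero
vectors. Thus an independent set contains at most one vector of any frame. The
standard basis of $\R^3$ is $e_1,e_2,e_3$.

Random objects are printed in bold. Throughout, $\bm O$ is a random element of
the orthogonal group $O(n)$, distributed according to the Haar probability
measure. For each $\xi\in S^{n-1}$, the point $\bm O\xi$ has
distribution~$\lambda$. The indicator function of a set $B$ is $\one_B$.

\section{Combinatorial upper bound}\label{sec:comb}

We start with the standard averaging argument, due in essence to Witsenhausen
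\cite{Wit} and recorded for general finite configurations in \cite{DP}.

\begin{proposition}\label{pr:avg}
Let $v_1,\dots,v_N\in\R^3$ be non-zero vectors, not necessarily distinct. If
every independent set contains $v_i$ for at most $m$ indices $i$, then
$\alpha(3)\le m/N$.
\end{proposition}

\begin{proof}
Let $I\subset S^2$ be measurable with no orthogonal pair. The random set
$\{v\ne0:\bm Ov/\|v\|\in I\}$ is always independent, and it contains each $v_i$
with probability $\lambda(I)$. Taking expectations gives $N\lambda(I)\le m$.
\end{proof}

The thirteen axes of the cube are spanned by the vectors in $W=D\cup E\cup F$,
where
\[
  D=\{d_0,d_1,d_2,d_3\},\qquad E=\{e_1,e_2,e_3\},\qquad
  F=\{e_j\pm e_k: 1\le j<k\le 3\},
\]
and the four diagonals are
\[
  d_0=(1,1,1),\quad d_1=(-1,1,1),\quad d_2=(1,-1,1),\quad d_3=(1,1,-1).
\]

\begin{lemma}\label{lm:cube}
Let $J$ be an independent set and let $s=|J\cap D|$. Then
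\[
  |J\cap W|\le
  \begin{cases}
    3,&\text{if } s=0,\\
    4,&\text{if } 1\le s\le3,\\
    5,&\text{if } s=4.
  \end{cases}
\]
\end{lemma}

\begin{proof}
Below, $\{i,j,k\}=\{1,2,3\}$ and $j<k$. The set $E\cup F$ is the union of the
three frames $\{e_i,\,e_j+e_k,\,e_j-e_k\}$. Hence $|J\cap W|\le s+3$, which
settles the cases $s=0,1$.

The six vectors of $F$ correspond bijectively to the six pairs of diagonals:
\[
  e_j-e_k\ \text{ is orthogonal to }\ d_0,d_i,\qquad
  e_j+e_k\ \text{ is orthogonal to }\ d_j,d_k.
\]
A vector of $F$ can lie in $J$ only if neither of its two diagonals does, so
$|J\cap F|\le\binom{4-s}{2}$. As $E$ is a frame, we get
$|J\cap W|\le s+1+\binom{4-s}{2}$. For $s=2,3,4$ this equals $4,4,5$
respectively.
\end{proof}

We now add a frame that is excluded in the exceptional case $s=4$.

\begin{theorem}\label{thm:main}
$\alpha(3)\le5/16<0.313$.
\end{theorem}

\begin{proof}
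Let $\varphi=(1+\sqrt5)/2$, and let $G$ consist of the three cyclic shifts
\[
  g_1=(1,\ \varphi,\ 1-\varphi),\qquad
  g_2=(1-\varphi,\ 1,\ \varphi),\qquad
  g_3=(\varphi,\ 1-\varphi,\ 1).
\]
Any two of them have inner product $1+\varphi-\varphi^2=0$, so $G$ is a frame.
Moreover,
\[
  \langle g_i,d_i\rangle=-1+\varphi+(1-\varphi)=0,\qquad i=1,2,3.
\]
Let $J$ be independent. If $D\subset J$, then $J$ contains no vector of $G$, and
at most five of $W$ by Lemma~\ref{lm:cube}. Otherwise $J$ contains at most one
vector of $G$, and at most four of $W$. In both cases $J$ contains at most five
of the sixteen vectors in $W\cup G$, and Proposition~\ref{pr:avg} applies.
\end{proof}

\section{Adding a second cube}\label{sec:two}

The proof of \eqref{eq:DP} is complete. With no more effort, one can do slightly
better by using a rotated copy of $W$ in place of $G$.

\begin{theorem}\label{thm:two}
$\alpha(3)\le4/13<0.3077$.
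\end{theorem}

\begin{proof}
Let $R$ be the rotation through $2\pi/3$ about $e_3$. Every $d\in D$ has all
coordinates $\pm1$, so
\[
  \langle d,Rd\rangle=2\cos(2\pi/3)+1=0.
\]
Consider the list of the $26$ vectors $w$ and $Rw$ with $w\in W$ (in which $e_3$
appears twice). An independent set $J$ contains $|J\cap W|+|J'\cap W|$ entries
of the list, where $J'=R^{-1}J$ is also independent. By the displayed equation,
no diagonal lies in both $J$ and $J'$. So if one of these sets contains $D$,
then the other is disjoint from $D$, and Lemma~\ref{lm:cube} bounds the sum by
$5+3$. Otherwise it bounds the sum by $4+4$. Proposition~\ref{pr:avg} gives
$\alpha(3)\le8/26$.
\end{proof}

\section{Adjacency operator}\label{sec:adj}

We turn to the existence of maximisers, and assume from now on that $n\ge3$. For
$t\in[-1,1]$ and bounded Borel functions $f,g$ on $S^{n-1}$, define
\[
  k_t(f,g)=\E[f(\bm O\xi)\,g(\bm O\eta)],
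\]
where $\xi,\eta$ are unit vectors with $\langle\xi,\eta\rangle=t$. The group
$O(n)$ is transitive on such ordered pairs. Hence the bilinear form $k_t$ does
not depend on the choice of the pair, and it is symmetric. It is unchanged when
$f$ or $g$ is modified on a null set.

For $-1<t<1$, let $(A_tg)(\xi)$ be the mean of $g$ over the subsphere
$\xi^t=\{\eta\in S^{n-1}:\langle\xi,\eta\rangle=t\}$. We apply $A_t$ only to
bounded Borel functions, so $A_tg$ is defined at every point and is again
bounded and Borel. Conditionally on $\bm O\xi$, the point $\bm O\eta$ is uniform
on $(\bm O\xi)^t$, since the distribution of $\bm O$ is invariant under right
multiplication by the stabiliser of $\xi$. Together with the symmetry of $k_t$,
this gives
\begin{equation}\label{eq:sym}
  k_t(f,g)=\int f\,A_tg\dl=\int g\,A_tf\dl.
\end{equation}

Recall that $f_i\to f$ \emph{weak-$*$} if $\int f_i\,p\dl\to\int f\,p\dl$ for
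all $p\in L^1(S^{n-1})$. The next proof uses the familiar device of studying a
symmetric operator through its square.

\begin{lemma}\label{lm:weak}
Let $-1<t<1$, and let $f,f_1,f_2,\ldots:S^{n-1}\to[0,1]$ be Borel functions with
$f_i\to f$ weak-$*$. Then $k_t(f_i,f_i)\to k_t(f,f)$.
\end{lemma}

\begin{proof}
Fix $\xi\in S^{n-1}$. Choose $\bm\eta$ uniformly from $\xi^t$ and then
$\bm\zeta$ uniformly from $\bm\eta^t$, so that
$(A_t^2u)(\xi)=\E[u(\bm\zeta)]$ for every bounded Borel function $u$. Write
\[
  \xi=t\bm\eta+\sqrt{1-t^2}\,\bm v,\qquad
  \bm\zeta=t\bm\eta+\sqrt{1-t^2}\,\bm w.
\]
Given $\bm\eta$, the vector $\bm v$ is a fixed unit vector and $\bm w$ is a
uniform unit vector in the space $\bm\eta^\perp$, whose dimension is $n-1\ge2$.
Therefore
\[
  \langle\xi,\bm\zeta\rangle=t^2+(1-t^2)\langle\bm v,\bm w\rangle
\]
has a density on $[-1,1]$. Both $\lambda$ and the distribution of $\bm\zeta$ are
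invariant under the stabiliser of $\xi$, so both are mixtures of the uniform
measures on the subspheres $\xi^r$, $-1<r<1$. For $\lambda$, the parameter $r$
has a strictly positive density. It follows that $\bm\zeta$ has a density
$p_\xi\in L^1(S^{n-1})$ with respect to $\lambda$.

Put $u_i=f_i-f$. Then $(A_t^2u_i)(\xi)=\int u_i\,p_\xi\dl\to0$ for every $\xi$.
Since $|u_i|\le1$ and $|A_t^2u_i|\le1$, equation \eqref{eq:sym} and dominated
convergence give
\[
  \|A_tu_i\|_2^2=\int u_i\,A_t^2u_i\dl\to0.
\]
Hence $|k_t(f_i,f_i)-k_t(f,f)|=|k_t(f_i+f,u_i)|\le2\|A_tu_i\|_2\to0$.
\end{proof}

\section{Existence of a largest avoiding set}\label{sec:max}

The following lemma removes, all at once, every inner product that occurs in a
set with probability zero. It is a version of Castro-Silva's zero-measure
removal lemma \cite{CS}, and we include a proof.

\begin{lemma}\label{lm:removal}
Every Borel set $B\subset S^{n-1}$ has a Borel subset $B^*$ with
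$\lambda(B^*)=\lambda(B)$ such that
$k_{\langle\xi,\eta\rangle}(\one_B,\one_B)>0$ for all $\xi,\eta\in B^*$.
\end{lemma}

\begin{proof}
Let $\bm O_j$ be distributed as $\bm O$ conditioned on the event
$\|\bm O-\mathrm{Id}\|<1/j$, which has positive probability. Put
$q_j(\xi)=\prob[\bm O_j\xi\notin B]$. By Fubini's theorem and the continuity of
the action of $O(n)$ on $L^1(S^{n-1})$,
\[
  \int_B q_j\dl=\E\big[\lambda(B\setminus\bm O_j^{-1}B)\big]\to0.
\]
So some subsequence of $(q_j)$ tends to $0$ almost everywhere on $B$. Let $B^*$
be the set of points of $B$ at which this subsequence tends to $0$. Given
$\xi,\eta\in B^*$, choose $j$ with $q_j(\xi)+q_j(\eta)<1$. With positive
probability $\bm O_j$ maps both $\xi$ and $\eta$ into $B$, and hence the same is
true of $\bm O$.
\end{proof}

\begin{theorem}[DeCorte and Pikhurko \cite{DP}]\label{thm:max}
For every $n\ge3$ and every $X\subset[-1,1]$, some measurable $X$-avoiding
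subset of $S^{n-1}$ has measure $\alpha_X(n)$.
\end{theorem}

\begin{proof}
If $1\in X$, then only the empty set is $X$-avoiding, so assume that
$1\notin X$. Take $X$-avoiding sets $I_i$ with $\lambda(I_i)\to\alpha_X(n)$.
After removing null sets, we may take them to be Borel. By the Banach--Alaoglu
theorem and the separability of $L^1(S^{n-1})$, we may also assume that
$\one_{I_i}\to f$ weak-$*$ for some Borel function $f:S^{n-1}\to[0,1]$. Let
$B=\{f>0\}$, and let $B^*$ be given by Lemma~\ref{lm:removal}. Then
\[
  \lambda(B^*)=\lambda(B)\ge\int f\dl=\alpha_X(n).
\]

Let $t\in X\setminus\{-1\}$. Since $k_t(\one_{I_i},\one_{I_i})=0$ for all $i$,
Lemma~\ref{lm:weak} gives $k_t(f,f)=0$. As $f$ is non-negative everywhere and
positive on $B$, this forces $k_t(\one_B,\one_B)=0$. So no two points of $B^*$
have inner product $t$. If $-1\notin X$, then $B^*$ is the required set.

Suppose that $-1\in X$. Then $\one_{I_i}(\xi)+\one_{I_i}(-\xi)\le1$ for all
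$\xi$, and in the limit $f(\xi)+f(-\xi)\le1$ almost everywhere. Fix an open
hemisphere $H$, and obtain $I$ from $B^*$ by deleting each point outside $H$
whose antipode also lies in $B^*$. The set $I$ contains no antipodal pair, so it
is $X$-avoiding. Off the boundary of $H$, every pair $\{\xi,-\xi\}$ that meets
$B^*$ still meets $I$. Since $f=0$ almost everywhere outside $B^*$, we have
\[
  \one_I(\xi)+\one_I(-\xi)\ge f(\xi)+f(-\xi)\qquad\text{for almost all }\xi.
\]
Integrating gives $\lambda(I)\ge\int f\dl=\alpha_X(n)$, as required.
\end{proof}

The final deletion step cannot be omitted. For $n=3$ and $X=\{-1\}$, let
$\theta$ denote longitude. The sets $\{\sin((2i+1)\theta)>0\}$ form a maximising
sequence with weak-$*$ limit $f\equiv1/2$, and then $B$ is the whole sphere.

\end{document}
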